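\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\SHI}{{\rm SHI}}
\newcommand{\Rep}{\mathcal R}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Mh}{\widehat M}

\begin{document}

\title{$\SU(2)$ representations detect fiber surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

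\begin{abstract}
We prove that a Seifert surface is a fiber if and only if every $\SU(2)$ representation of its complement is determined by its restriction to the surface. This holds if and only if the complement is a twisted homology product for every $\SO(3)$ representation. The same criteria recognize products among sutured manifolds. As applications we obtain a representation-theoretic form of Stallings' fibration theorem, and we determine which compact Lie groups and which complex linear algebraic groups detect fibers.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Let $K\subset S^3$ be a knot with group $\pi_K$, and let $R$ be a Seifert surface of genus $g$. Cutting the knot exterior along $R$ gives a sutured manifold $M$ whose boundary contains two copies $R_\pm$ of $R$. The surface is a fiber exactly when $M$ is a product.

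For a representation $\alpha\colon\pi_K\to\GL(n,\CC)$, the twisted Alexander polynomial $\Delta_K^\alpha(t)$ of Wada \cite{Wa94} has degree at most $n(2g-1)$. Its two extreme coefficients are, up to units, determinants which depend only on the restriction of $\alpha$ to $\pi_1(M)$. They are nonzero precisely when the twisted homology groups $H_1(M,R_\pm;\alpha)$ vanish. See \cite{FK13,AD20} for this point of view.

%==========================================================
\subsection{Detecting fibers with a single group}

Twisted Alexander polynomials of fibered knots are monic and have maximal degree \cite{Ch03,GKM05}. Friedl and Vidussi \cite{FV11} proved a converse, in which one has to test \emph{all} finite quotients of the knot group. Separability of peripheral subgroups \cite{LN91} likewise produces finite quotients of $\pi_1(M)$ which show that $M$ is not a product. In both cases the target group depends on the knot.

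It is natural to ask whether one fixed group will do. The metabelian representations studied by Boden and Friedl \cite{BF14} are not enough, since they are all abelian when the Alexander polynomial is trivial. Dunfield, Friedl and Jackson \cite{DFJ12} proposed the holonomy representation of a hyperbolic knot, and Kim and Morifuji study the whole $\SL(2,\CC)$ character variety from this angle; see \cite{KiM26}. Goda and Sakasai \cite{GS13} developed obstructions for a homology product to be a product. Agol and Dunfield \cite{AD20} and Nichols \cite{Nic18} ask how simple a representation can be if it is to certify that a sutured manifold is taut.

Our main result says that for recognizing products the smallest nonabelian connected compact groups suffice, whatever the genus and however complicated the manifold.

\begin{thm}\label{thm:main}
Let $(M,\gamma)$ be a connected, irreducible, balanced sutured manifold with $R_-$ connected. The following are equivalent:
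\begin{enumerate}
\item $(M,\gamma)$ is a product sutured manifold.
\item The restriction map
\[ \Hom(\pi_1(M),\SU(2))\to\Hom(\pi_1(R_-),\SU(2))\]
is injective.
\item $H_1(M,R_-;\alpha)=0$ for every representation $\alpha\colon\pi_1(M)\to\SO(3)$.
\end{enumerate}
\end{thm}

Thus the extreme coefficient of the twisted Alexander polynomial, regarded as a function on the $\SO(3)$ representations of the complement of a Seifert surface, has a zero unless the surface is a fiber.

Theorem \ref{thm:main} also applies to other sutured manifolds. For the exterior of a string link it says that the string link is a braid if and only if its $\SU(2)$ representations are determined by their values on the bottom meridians. For a knot exterior with two meridional sutures it recovers the theorem of Kronheimer and Mrowka \cite{KM04} that nontrivial knot groups have nonabelian $\SU(2)$ representations.

The proof uses sutured instanton homology, which Kronheimer and Mrowka \cite{KM10} showed to detect products, following Ghiggini \cite{Gh08} and Ni \cite{Ni07}. That group is only one eigenspace of a larger Floer group, so counting representations does not compute it. We get around this by stacking $n$ copies of the double of $M$. If $M$ is not a product, the Floer homology of the stack grows exponentially in $n$. If (2) holds, then all these stacks admit Floer complexes with a bounded number of generators.

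%==========================================================
\subsection{The commutator subgroup}

Stallings \cite{St62} proved that $K$ is fibered if and only if the commutator subgroup $\pi_K'$ is finitely generated. The next theorem shows that it is enough to test this with $\SU(2)$ representations.

\begin{thm}\label{thm:stallings}
For a knot $K\subset S^3$ the following are equivalent:
\begin{enumerate}
\item $K$ is fibered.
\item For some Seifert surface $R$, every $\SU(2)$ representation of $\pi_1(R)$ extends uniquely to $\pi_K'$.
\item The Alexander polynomial has degree $2g(K)$, and there is a finite set $E\subset\pi_K'$ such that $\SU(2)$ representations of $\pi_K'$ are determined by their values on $E$.
\end{enumerate}
\end{thm}

%==========================================================
\subsection{Other target groups}

We say that a group $G$ \emph{detects fibers} if a Seifert surface of a knot is a fiber whenever the restriction map $\Hom(\pi_1(M),G)\to\Hom(\pi_1(R_-),G)$ is injective.

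\begin{thm}\label{thm:groups}
Let $G$ be a compact Lie group or a complex linear algebraic group. Then $G$ detects fibers if and only if it is not virtually solvable.
\end{thm}

In particular no single finite group detects fibers. On the other hand, the family $\SL(2,\FF_p)$ does; see Corollary \ref{cor:finite}.

We point out two limits of these results. The representations are those of $\pi_1(M)$ or of $\pi_K'$, and we do not claim that they extend to $\pi_K$. So we do not prove that the polynomials $\Delta_K^\alpha(t)$ with $\alpha$ of bounded dimension detect fibered knots. Also, we only treat surfaces with nonempty boundary.

%==========================================================
\subsection*{Organization of the paper}

Section \ref{sec:sutured} collects the results on sutured manifolds and instanton homology that we need. In Section \ref{sec:reps} we study the restriction map on representation varieties, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Theorems \ref{thm:stallings} and \ref{thm:groups} are deduced in Section \ref{sec:apps}.

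%==========================================================
\section{Sutured manifolds and instanton homology}\label{sec:sutured}

%==========================================================
\subsection{Definitions and basic properties}

A \emph{balanced sutured manifold} $(M,\gamma)$ is a compact oriented $3$-manifold without closed components, together with a decomposition $\partial M=R_+\cup\gamma\cup R_-$. Here $\gamma$ is a union of disjoint annuli, each joining $R_+$ to $R_-$, the surfaces $R_\pm$ are disjoint and have no closed components, and $\chi(R_+)=\chi(R_-)$. It follows that $\chi(M)=\chi(R_\pm)$.

From now on $M$ and $R_-$ are connected. We call $(M,\gamma)$ a \emph{homology product} if $H_*(M,R_\pm;\ZZ)=0$. In that case $R_+$ is connected and diffeomorphic to $R_-$.

\begin{lemma}\label{lem:duality}
Let $V$ be either the trivial module $\ZZ$ or an orthogonal representation of $\pi_1(M)$. If $H_1(M,R_-;V)=0$, then all homology and cohomology groups of $(M,R_-)$ and of $(M,R_+)$ with coefficients in $V$ vanish.
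\end{lemma}

\begin{proof}
We use the duality $H_i(M,R_-;V)\cong H^{3-i}(M,R_+;V)$. Since $M$ is connected, $H_i(M,R_-;V)$ vanishes for $i=0,3$. For $i=2$ it is torsion free, and it has rank zero because $\chi(M,R_-)=0$. The rest follows from duality and universal coefficients.
\end{proof}

Friedl and Kim \cite[Theorem 1.1]{FK13} characterize tautness by twisted homology. We only need the following special case: an irreducible homology product other than a ball or a solid torus is taut. A homology product which is a ball or a solid torus is clearly a product.

%==========================================================
\subsection{Instanton homology}\label{sec:instanton}

Let $Y$ be a closed connected oriented $3$-manifold, and let $w\subset Y$ be a curve which has odd intersection number with a closed connected oriented surface $\Sigma\subset Y$. We write $I(Y)_w$ for the instanton Floer homology with complex coefficients, in the conventions of \cite[Section 7]{KM10}. It is the Morse homology of the Chern--Simons functional $\CS$ on connections with fixed determinant in a ${\rm U}(2)$ bundle whose first Chern class is dual to $w$, modulo gauge transformations of determinant one.

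We call a homomorphism $\pi_1(Y\sm w)\to\SU(2)$ an \emph{odd representation} of $Y$ if it sends the meridian of $w$ to $-1$. We use the same term for submanifolds of $Y$ transverse to $w$. The critical points of $\CS$ are the conjugacy classes of odd representations. The adjoint $\ad\rho$ of an odd representation is an $\SO(3)$ representation of $\pi_1(Y)$.

Let $(M,\gamma)$ be a balanced sutured manifold. Choose a connected surface $T$ of genus at least two, with one boundary component for each annulus of $\gamma$, and a point $t$ in its interior. We set
\[ \Mh=M\cup_\gamma\big(T\times[-1,1]\big),\qquad \Sigma_\pm=R_\pm\cup\big(T\times\{\pm1\}\big),\qquad w=\{t\}\times[-1,1].\]
Gluing $\Sigma_+$ to $\Sigma_-$ so that $w$ closes up gives a \emph{closure} $Y$ of $(M,\gamma)$. Kronheimer and Mrowka define a subspace $I(Y|\Sigma)_w\subset I(Y)_w$ which depends only on the homology class of $\Sigma$, and they prove the following.

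\begin{enumerate}
\item[(I1)] For a closure, $\SHI(M,\gamma):=I(Y|\Sigma)_w$ is independent of all choices up to isomorphism \cite[Section 7]{KM10}.
\item[(I2)] Suppose $Y$ is obtained by cutting $Y_1$ and $Y_2$ along surfaces $\Sigma_1,\Sigma_2$ of the same genus and regluing crosswise, with the curves $w_1,w_2$ joining up to $w$. Then
$I(Y|\Sigma)_w\cong I(Y_1|\Sigma_1)_{w_1}\otimes I(Y_2|\Sigma_2)_{w_2}$ \cite[Theorem 7.7]{KM10}.
\item[(I3)] If $(M,\gamma)$ is taut, then $\SHI(M,\gamma)\neq0$. If it is a taut homology product and $\SHI(M,\gamma)\cong\CC$, then it is a product \cite[Theorems 7.12 and 7.18]{KM10}.
\end{enumerate}

\begin{prop}\label{prop:growth}
Let $(M,\gamma)$ be a taut homology product which is not a product. Let $Y$ be a closed oriented manifold obtained by gluing $r$ copies of $\Mh$ in a cycle, so that the arcs $w$ join up to a closed curve. Each copy may occur with either orientation and in either direction. Then $\dim I(Y)_w\geq2^r$.
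\end{prop}

\begin{proof}
Reversing the orientation of $M$ or exchanging $R_+$ and $R_-$ gives another taut homology product which is not a product. By (I1) and (I3), every closure $Y_j$ of one of the $r$ blocks has $\dim I(Y_j|\Sigma)_w\geq2$. Now apply (I2) $r-1$ times.
\end{proof}

%==========================================================
\subsection{Holonomy perturbations}\label{sec:pert}

A solid torus $S^1\times D^2\subset Y\sm w$ defines a function on connections,
\[ A\mapsto\int_{D^2}\tr{\rm Hol}_A(S^1\times\{z\})\,\mu(z),\]
where $\mu$ is a bump form of integral one. By a \emph{perturbation} $\Phi$ we mean a real linear combination of such functions for disjoint solid tori, whose union we call the support of $\Phi$.

A critical point $A$ of $\CS+\Phi$ is flat outside the support. The kernel of the Hessian at $A$ is the first cohomology $H^1_\Phi(Y;A)$ of the deformation complex, and $A$ is \emph{nondegenerate} if this group vanishes. Outside the support the deformation complex is the de Rham complex twisted by $\ad A$. In particular there is a Mayer--Vietoris sequence for every splitting of $Y$ along a surface disjoint from the support. We use two standard facts; see \cite{Do02,He94,BH98,KM11} for the analysis.

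\begin{enumerate}
\item[(P1)] If all critical points of $\CS+\Phi$ are nondegenerate, then $\dim I(Y)_w$ is at most their number.
\item[(P2)] Suppose that the critical set $Z$ of $\CS$ is a manifold with $T_\rho Z=H^1(Y;\ad\rho)$ at every point, and that $\Phi|_Z$ is a Morse function. Then for small $\epsilon>0$ the critical points of $\CS+\epsilon\Phi$ are nondegenerate, and as $\epsilon\to0$ they converge to critical points of $\Phi|_Z$.
\end{enumerate}

The first holds because the trajectory spaces can be made regular without changing the critical points. The second is the usual finite dimensional reduction near a Morse--Bott critical set, combined with compactness.

%==========================================================
\section{Representation varieties of homology products}\label{sec:reps}

We write $\Rep(X)=\Hom(\pi_1(X),\SU(2))$, and we denote the restriction maps by $p_\pm\colon\Rep(M)\to\Rep(R_\pm)$. Dimensions of real algebraic and semialgebraic sets are understood as in \cite{BCR98}.

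%==========================================================
\subsection{The word map}\label{sec:word}

The group $\pi_1(R_-)$ is free of rank $k=1-\chi(M)$. Since $M$ collapses to a $2$-complex, there is a presentation
\[ \pi_1(M)=\langle x_1,\dots,x_a\mid r_1,\dots,r_b\rangle,\qquad a=b+k.\]
Let $u_1,\dots,u_k$ be words representing the images of a free basis of $\pi_1(R_-)$. We consider the word map
\[ W=(r_1,\dots,r_b,u_1,\dots,u_k)\colon\SU(2)^a\to\SU(2)^b\times\SU(2)^k.\]
Then $\Rep(M)=W^{-1}(\{1\}\times\SU(2)^k)$ is a compact real algebraic set, and $p_-$ is the restriction of $W$.

At $\rho\in\Rep(M)$ the derivative of $W$ is the matrix of Fox derivatives of these $a$ words, evaluated in $\ad\rho$. We denote its determinant by $J(\rho)$. This is a polynomial function of $\rho$, and we call $\rho$ \emph{regular} if $J(\rho)\ne0$.

The kernel of the derivative consists of the $1$-cocycles on $\pi_1(M)$ which vanish on $\pi_1(R_-)$, so it equals $H^1(M,R_-;\ad\rho)$. Hence $\rho$ is regular if and only if this group vanishes. By Lemma \ref{lem:duality} this is equivalent to $H^*(M,R_\pm;\ad\rho)=0$. By the inverse function theorem, near a regular point $\Rep(M)$ is a smooth manifold and $p_-$ is a local diffeomorphism.

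\begin{lemma}\label{lem:3implies2}
If $H_1(M,R_-;\alpha)=0$ for every $\alpha\colon\pi_1(M)\to\SO(3)$, then $p_-$ is injective.
\end{lemma}

\begin{proof}
Every point of the compact set $\Rep(M)$ is regular, so $p_-$ is a covering of the connected manifold $\SU(2)^k$. It suffices to show that the fiber over the trivial representation is a single point.

Suppose $\alpha\colon\pi_1(M)\to\SO(3)$ is nontrivial but is trivial on $\pi_1(R_-)$. Then $H^0(M;\alpha)\to H^0(R_-;\alpha)=\RR^3$ is not onto, so $H^1(M,R_-;\alpha)\ne0$. This contradicts the hypothesis, so there is no such $\alpha$.

Now let $\rho\in\Rep(M)$ be trivial on $\pi_1(R_-)$. Taking $\alpha=\ad\rho$ shows that $\rho$ is a character $\chi$ with values in $\{\pm1\}$. Taking $\alpha={\rm diag}(\chi,\chi,1)$ then shows that $\chi$ is trivial.
\end{proof}

The next lemma is the degree argument of Gerstenhaber and Rothaus \cite{GR62}, which Gordon \cite{Gor81} brought into knot theory.

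\begin{lemma}\label{lem:onto}
If $(M,\gamma)$ is a homology product, then $p_+$ and $p_-$ are surjective, and the trivial representation is regular.
\end{lemma}

\begin{proof}
The matrix of exponent sums of the words $r_i,u_j$ presents the trivial group $H_1(M,R_-;\ZZ)$, so it has determinant $\pm1$. Hence the trivial representation is regular. By \cite{GR62} the degree of $W$ equals this determinant. So $W$ is onto, and therefore so is $p_-$. The same argument applies to $R_+$.
\end{proof}

An injective map can have critical points, and $\Rep(M)$ could in principle be nonreduced on an open set. We need to know that this last possibility does not occur. As in Agol's work on ribbon concordance \cite{Ag22}, the tool is the mod $2$ fundamental class of a real algebraic set.

\begin{lemma}\label{lem:generic}
Suppose that $p_-$ is injective. Then $(M,\gamma)$ is a homology product, $p_-$ is a homeomorphism, and the set of nonregular points of $\Rep(M)$ has dimension less than $3k$.
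\end{lemma}

\begin{proof}
Injectivity on ${\rm U}(1)$ representations shows that $H_1(R_-;\ZZ)\to H_1(M;\ZZ)$ is onto. So $(M,\gamma)$ is a homology product by Lemma \ref{lem:duality}. By Lemma \ref{lem:onto} and compactness, $p_-$ is a homeomorphism. In particular $\Rep(M)$ is a closed connected topological manifold of dimension $3k$.

The function $J$ is nonzero on a neighborhood of the trivial representation. Some irreducible component $V$ of the real algebraic set $\Rep(M)$ meets this neighborhood in a set of dimension $3k$. Triangulate $\Rep(M)$ semialgebraically with $V$ as a subcomplex. By the theorem of Borel and Haefliger \cite[Section 11.3]{BCR98}, the sum of the $3k$-simplices of $V$ is a cycle mod $2$. In a closed connected manifold the only nonzero top dimensional cycle mod $2$ is the sum of all top simplices. Hence $V=\Rep(M)$.

Thus $\Rep(M)$ is irreducible. The zero set of $J$ is a proper algebraic subset, so it has smaller dimension.
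\end{proof}

%==========================================================
\subsection{Odd representations}\label{sec:odd}

Let $\Sigma$ be a closed surface of genus $h\geq2$ with a marked point. Its odd representations form the set
\[ \Big\{(A_1,B_1,\dots,A_h,B_h)\in\SU(2)^{2h}\ \Big|\ \prod[A_i,B_i]=-1\Big\}.\]
We recall some well-known facts \cite{AB83,Go84}. This set is a connected real analytic manifold. Each of its points $y$ is irreducible, so $y$ has stabilizer $\{\pm1\}$ and $H^0(\Sigma;\ad y)=0$. The quotient $\Mod(\Sigma)$ by conjugation is a closed manifold with tangent spaces $H^1(\Sigma;\ad y)$, and the cup product makes it symplectic. The traces along finitely many loops $c_1,\dots,c_l$ in the punctured surface embed $\Mod(\Sigma)$ as a smooth semialgebraic submanifold of $\RR^l$.

We return to the manifold $\Mh$ of Section \ref{sec:instanton}. When $R_+$ is connected, $\Mh\sm w$ deformation retracts onto $M\cup(\Sigma_\pm\sm w)$ for either sign. By the Seifert--van Kampen theorem we obtain the following.
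\begin{equation}\label{eq:pushout}
\begin{minipage}{0.85\textwidth}
For either sign, an odd representation of $\Mh$ is the same as a representation of $M$ and an odd representation of $\Sigma_\pm$ which agree on $R_\pm$.
\end{minipage}
\end{equation}
We call an odd representation $x$ of $\Mh$ regular if its restriction to $M$ is regular. By excision, both maps
\begin{equation}\label{eq:isos}
H^1(\Sigma_-;\ad x)\longleftarrow H^1(\Mh;\ad x)\longrightarrow H^1(\Sigma_+;\ad x)
\end{equation}
are then isomorphisms.

Our hypothesis concerns only $p_-$. The next proposition transfers it, generically, to the other side.

\begin{prop}\label{prop:otherside}
Suppose that $p_-$ is injective. Then there is a closed semialgebraic set $B\subset\Mod(\Sigma_+)$ of positive codimension with the following property. Every odd representation $y$ of $\Sigma_+$ with $[y]\notin B$ extends uniquely to an odd representation of $\Mh$, and this extension is regular.
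\end{prop}

\begin{proof}
By \eqref{eq:pushout} and Lemma \ref{lem:generic}, every odd representation of $\Sigma_-$ extends uniquely to $\Mh$. Restricting the extension to $\Sigma_+$ defines a semialgebraic map
\[ f\colon\Mod(\Sigma_-)\to\Mod(\Sigma_+).\]
It is surjective, by \eqref{eq:pushout} and the surjectivity of $p_+$. Let $Z\subset\Mod(\Sigma_-)$ be the closed semialgebraic set of classes whose extension is not regular.

We first show that $Z$ has positive codimension. By Lemma \ref{lem:generic} there is a polynomial $Q$ which vanishes on the image under $p_-$ of the nonregular points, but not on all of $\SU(2)^k$. Every representation of $R_-$ extends to an odd representation of $\Sigma_-$, because $T$ has positive genus and every element of $\SU(2)$ is a commutator. So $Q$ pulls back to a nonzero analytic function on the connected manifold of odd representations of $\Sigma_-$. It vanishes on the preimage of $Z$, which therefore has positive codimension.

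On the complement $U$ of $Z$ the map $f$ is smooth, and its derivative is the isomorphism given by \eqref{eq:isos}. The cup product of two classes in $H^1(\Mh;\ad x)$ evaluates to zero on $[\partial\Mh]$. Hence $f|_U$ is a local symplectomorphism, and in particular it preserves volume locally. The surfaces $\Sigma_\pm$ are diffeomorphic, so
\[ \int_{\Mod(\Sigma_+)}\#\big(U\cap f^{-1}(\eta)\big)\,d\eta={\rm vol}(U)={\rm vol}\,\Mod(\Sigma_-)={\rm vol}\,\Mod(\Sigma_+).\]
The set $f(Z)$ has positive codimension. Outside it the integrand equals $\#f^{-1}(\eta)$, which is at least one. It follows that $\#f^{-1}(\eta)=1$ for almost all $\eta$.

Let $B$ be the closure of $f(Z)\cup\{\eta\mid\#f^{-1}(\eta)\ne1\}$. This union is semialgebraic and has measure zero, so $B$ has positive codimension. If $[y]\notin B$, then $y$ has an extension, and any two extensions are regular and conjugate. The conjugating element stabilizes $y$, so it is $\pm1$ and the two extensions are equal.
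\end{proof}

%==========================================================
\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Statement (1) clearly implies (3), and (3) implies (2) by Lemma \ref{lem:3implies2}. It remains to prove the following.

\begin{prop}\label{prop:key}
If $M$ is irreducible and $p_-$ is injective, then $(M,\gamma)$ is a product.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:generic} the manifold $(M,\gamma)$ is a homology product, and so it is taut. We write $\Sigma=\Sigma_+$, and we let $B\subset\Mod(\Sigma)$ be the set given by Proposition \ref{prop:otherside}.

Let $D$ be the double of $\Mh$ along $\Sigma_-$. Both of its boundary components are canonically identified with $\Sigma$. For $n\geq1$ let $D_n$ be the result of gluing $n$ copies of $D$ end to end by the identity of $\Sigma$, and let $D_0=\Sigma\times[0,1]$. We close up $D_n$ with a further product $P=\Sigma\times[0,1]$ and obtain
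\[ Y_n=P\cup_{\Sigma\sqcup\Sigma}D_n.\]
The vertical arcs through the marked point join up to a closed curve $w\subset Y_n$. We take all base points on a parallel copy of $w$. Note that $Y_0=\Sigma\times S^1$. By Proposition \ref{prop:growth},
\begin{equation}\label{eq:lower}
\dim I(Y_n)_w\geq4^n\qquad\text{for all }n\geq1.
\end{equation}
We will contradict this by showing that, away from $B$, the manifold $D_n$ behaves like a product.

\begin{claim}\label{claim:stack}
Let $x$ be an odd representation of $D_n$.
\begin{enumerate}
\item[(a)] The restrictions of $x$ to the two ends are the same odd representation $y$ of $\Sigma$.
\item[(b)] If $[y]\notin B$, then $x$ is determined by $y$, and restriction to the ends maps $H^1(D_n;\ad x)$ isomorphically onto the diagonal of $H^1(\Sigma;\ad y)\oplus H^1(\Sigma;\ad y)$.
\end{enumerate}
\end{claim}

An odd representation of $D$ is a pair of odd representations of $\Mh$ which agree on $\Sigma_-$. By \eqref{eq:pushout} and the injectivity of $p_-$, the two are equal. This proves (a) for $n=1$, and hence for all $n$.

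If $[y]\notin B$, then by Proposition \ref{prop:otherside} the restriction of $x$ to each of the $2n$ copies of $\Mh$ is the unique extension of $y$, and it is regular. All the gluing surfaces have vanishing twisted $H^0$. By Mayer--Vietoris, a class in $H^1(D_n;\ad x)$ is therefore the same as a sequence of classes on the $2n$ blocks which agree on these surfaces. Since the maps \eqref{eq:isos} are isomorphisms, the sequences that occur are exactly the constant ones. This proves the claim.

\begin{claim}\label{claim:pert}
There is a perturbation $\Phi$ supported in the interior of $P$ such that every critical point of $\CS+\Phi$ on $Y_0$ is nondegenerate and restricts on $\Sigma\times\{0\}$ to a point of $\Mod(\Sigma)\sm B$.
\end{claim}

An odd representation of $Y_0$ is irreducible on $\Sigma$, so it sends the circle factor to $\pm1$. Hence the critical set of $\CS$ consists of two copies of $\Mod(\Sigma)$. At each of its points we have $H^1(Y_0;\ad y)=H^1(\Sigma;\ad y)$, so the first hypothesis of (P2) holds.

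Embed $\Mod(\Sigma)$ in $\RR^l$ using the traces along $c_1,\dots,c_l$ as in Section \ref{sec:odd}. Represent these loops by disjoint solid tori in the interior of $P\sm w$, and let $\Phi_1,\dots,\Phi_l$ be the associated functions. For $s\in\RR^l$ the restriction of $\sum s_j\Phi_j$ to either copy of $\Mod(\Sigma)$ is the height function $\eta\mapsto\langle s,\eta\rangle$. By Sard's theorem this is a Morse function for almost all $s$. Moreover, the semialgebraic set
\[ \{(\eta,s)\in B\times\RR^l\mid s\perp T_\eta\Mod(\Sigma)\}\]
has dimension $\dim B+l-\dim\Mod(\Sigma)<l$. So for almost all $s$ the height function has no critical point in $B$.

Fix an $s$ with both properties. Since $B$ is closed, (P2) shows that $\Phi=\epsilon\sum s_j\Phi_j$ is as required for small $\epsilon>0$. This proves the claim.

We fix this $\Phi$ once and for all, and we let $N$ be the number of critical points of $\CS+\Phi$ on $Y_0$. This number is finite, because the critical set is compact and nondegenerate. As $\Phi$ is supported in $P$, it defines a perturbation on every $Y_n$.

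\begin{claim}\label{claim:count}
For every $n$, the functional $\CS+\Phi$ on $Y_n$ has at most $4N$ critical points, and all of them are nondegenerate.
\end{claim}

Let $A$ be a critical point. It is flat on $D_n$, so by Claim \ref{claim:stack}(a) it restricts to the same odd representation $y$ at both ends. Replacing $A|_{D_n}$ by the product flat connection on $D_0$ determined by $y$ gives a critical point $A_0$ on $Y_0$ with $A_0|_P=A|_P$. Thus there are at most $N$ possibilities for the gauge equivalence class of $A|_P$. Also $[y]\notin B$ by Claim \ref{claim:pert}.

By Claim \ref{claim:stack}(b), the class of $A|_{D_n}$ is determined by that of $A|_P$. The stabilizer of $y$ is $\{\pm1\}$, so there are at most two ways to glue along each of the two components of $\partial P$. This gives the bound $4N$.

Since $H^0(\partial P;\ad y)=0$, the Mayer--Vietoris sequence identifies $H^1_\Phi(Y_n;A)$ with the kernel of the difference map
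\[ H^1_\Phi(P;A)\oplus H^1(D_n;\ad A)\to H^1(\Sigma;\ad y)\oplus H^1(\Sigma;\ad y).\]
By Claim \ref{claim:stack}(b) the second summand maps isomorphically onto the diagonal, exactly as it does for $n=0$. Hence
\[ H^1_\Phi(Y_n;A)\cong H^1_\Phi(Y_0;A_0)=0,\]
which proves the claim.

By Claim \ref{claim:count} and (P1) we have $\dim I(Y_n)_w\leq4N$ for all $n$. This contradicts \eqref{eq:lower}, and the proposition follows.
\end{proof}

%==========================================================
\section{Applications}\label{sec:apps}

The complement of a Seifert surface of a knot in $S^3$ is connected and irreducible, so Theorem \ref{thm:main} applies to it.

%==========================================================
\subsection{The commutator subgroup}

\begin{proof}[Proof of Theorem \ref{thm:stallings}]
If $K$ is fibered with fiber $R$, then $\pi_K'=\pi_1(R)$, and (2) and (3) both hold.

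For any Seifert surface $R$, the infinite cyclic cover of the knot exterior is a chain of copies $M_i$, $i\in\ZZ$, of $M$. So an $\SU(2)$ representation of $\pi_K'$ is a sequence $(x_i)_{i\in\ZZ}$ in $\Rep(M)$ with $p_+(x_i)=p_-(x_{i+1})$. We make the following observation. Suppose that $p_+$ and $p_-$ are surjective and that $p_-(x)=p_-(x')$. Then for every $n$ there are sequences $(x_i)$ and $(x_i')$ of this kind with
\begin{equation}\label{eq:branch}
x_n=x,\qquad x_n'=x',\qquad x_i=x_i'\ \text{ for all }i<n.
\end{equation}
Indeed, we extend to the left using the surjectivity of $p_+$, making the same choices for both sequences, and to the right using the surjectivity of $p_-$.

Assume (2). Every representation of $\pi_1(R)$ extends to the copies of $M$ on both sides of a lift of $R$, so $p_\pm$ are surjective. If $p_-(x)=p_-(x')$, then the two sequences in \eqref{eq:branch} agree on a lift of $R$. By uniqueness they are equal, so $x=x'$. Thus $p_-$ is injective, and $R$ is a fiber by Theorem \ref{thm:main}.

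Assume (3), and let $R$ have minimal genus. Considering ${\rm U}(1)$ representations shows that $E$ generates the abelianization of $\pi_K'$. So the Alexander module is finitely generated over $\ZZ$, and therefore the Alexander polynomial is monic. As its degree is $2g(K)$, the Seifert matrix of $R$ is unimodular. Hence $M$ is a homology product, and $p_\pm$ are surjective by Lemma \ref{lem:onto}.

Choose $n$ so large that $E$ is carried by the union of the $M_i$ with $i<n$. If $p_-(x)=p_-(x')$, then the two sequences in \eqref{eq:branch} agree on $E$, so $x=x'$. Again $R$ is a fiber by Theorem \ref{thm:main}.
\end{proof}

%==========================================================
\subsection{Satellite knots}

The negative half of Theorem \ref{thm:groups} uses satellite knots, as in the answer to Wada's question in \cite{BF14}. Let $K_0$ be a knot, and let $A$ be a curve in its exterior which is unknotted in $S^3$. Replacing a tubular neighborhood $\nu A$ by the exterior $X_C$ of a knot $C$, with the longitude of $C$ glued to the meridian of $A$, turns $K_0$ into a satellite knot. There is a map $X_C\to\overline{\nu A}$ which is a homeomorphism on the boundary and which abelianizes $\pi_C$. By the Seifert--van Kampen theorem, a representation which is abelian on $\pi_C$ factors through this collapse.

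\begin{lemma}\label{lem:companion}
Let $G$ be a group with a solvable normal subgroup $G^0$ of finite index. Then there is a nontrivial knot $C$ with trivial Alexander polynomial such that every homomorphism $\pi_C\to G$ has cyclic image.
\end{lemma}

\begin{proof}
Choose distinct primes $p$ and $q$ which do not divide $|G/G^0|$. The torus knot $T(p,q)$ has group $\langle u,v\mid u^p=v^q\rangle$. Under a homomorphism to $G/G^0$, the images of both $u$ and $v$ are powers of the image of $u^p$. So every such homomorphism has cyclic image.

Let $C$ be the untwisted Whitehead double of $T(p,q)$. It is a satellite of the unknot with companion $T(p,q)$. By the above, every homomorphism $\pi_C\to G/G^0$ factors through the group of the unknot. Hence every homomorphism $\pi_C\to G$ has solvable image. Since $C$ has trivial Alexander polynomial, $\pi_C'$ is perfect, and so this image is cyclic.
\end{proof}

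\begin{proof}[Proof of Theorem \ref{thm:groups}]
Suppose that $G$ is not virtually solvable. Then its identity component is not solvable, so $G$ contains a subgroup isomorphic to $\SU(2)$ or to $\SO(3)$. Injectivity of the restriction map passes from $G$ to its subgroups. It also passes from $\SO(3)$ to $\SU(2)$. Indeed, two $\SU(2)$ representations with the same adjoint differ by a character with values in $\ZZ/2$, and $\ZZ/2$ is a subgroup of $\SO(3)$. So $G$ detects fibers by Theorem \ref{thm:main}.

Now suppose that $G$ is virtually solvable. Then its identity component $G^0$ is solvable and has finite index. Let $C$ be the knot given by Lemma \ref{lem:companion}. Let $K_0$ be the trefoil, with fiber $R$ and complementary product $M_0$. Let $A\subset M_0$ be a small unknotted circle linking one band of $R$. In the resulting satellite knot $R$ is again a Seifert surface, now with complement
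\[ M=(M_0\sm\nu A)\cup X_C.\]
Every homomorphism $\pi_1(M)\to G$ is abelian on $\pi_C$, so it factors through $\pi_1(M_0)=\pi_1(R_-)$. Thus the restriction map is injective.

On the other hand, $A$ has infinite order in $\pi_1(M_0)$. So only the meridian of $A$ could bound a compressing disk for $\partial\nu A$ in $M_0\sm\nu A$. Such a disk would give a sphere in $S^3$ meeting $A$ once, which is impossible. The torus $\partial X_C$ is therefore incompressible in $M$. Hence $\pi_1(M)$ is not free, and $R$ is not a fiber.
\end{proof}

\begin{remark}
The infinite cyclic cover of $X_C$ is acyclic. So in this example the collapse $M\to M_0$ induces isomorphisms on homology with any coefficients pulled back from $M_0$. Every solvable representation $\alpha$ of $\pi_1(M)$ is of this kind, and so $H_*(M,R_-;\alpha)=0$. Thus in Theorem \ref{thm:main}(3) the $\SO(3)$ representations cannot be replaced by the one-dimensional ones, nor by all metabelian or solvable representations of arbitrary dimension. We do not know whether representations of dimension two suffice.
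\end{remark}

%==========================================================
\subsection{Finite quotients}

We conclude with a version of Theorem \ref{thm:main} for finite groups.

\begin{cor}\label{cor:finite}
Let $(M,\gamma)$ be as in Theorem \ref{thm:main}, and suppose that it is not a product. Then for infinitely many primes $p$ both of the following exist:
\begin{enumerate}
\item two distinct homomorphisms $\pi_1(M)\to\SL(2,\FF_p)$ which agree on $\pi_1(R_-)$;
\item a homomorphism $\alpha\colon\pi_1(M)\to\SO(3,\FF_p)$ with $H_1(M,R_-;\alpha)\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} such objects exist with $\CC$ in place of $\FF_p$. They are the solutions of a finite system of polynomial equations with integer coefficients. In (1) we add a variable inverting the difference of two matrix entries at which the complex solutions disagree. In (2) the condition is the vanishing of the determinant of the Fox matrix from Section \ref{sec:word}. By the Nullstellensatz the system has a solution in a number field. It can be reduced modulo all but finitely many of the primes which split completely in that field, and there are infinitely many such primes.
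\end{proof}

%==========================================================
\end{document}
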